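\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GSp}{GSp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of uniform bounds in small rank]{A short proof of the
uniform bound for rational points on curves of small Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Rabinoff, and Zureick-Brown bounded the number of rational points on a
genus $g$ curve of Mordell--Weil rank at most $g-3$ explicitly in terms of $g$
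and the degree of the ground field. We give a short proof of their theorem,
with a smaller constant over $\Q$. Their potential theory on Berkovich curves
is replaced by one application of Riemann--Roch. Berkovich--Coleman integration
and the uniformization of the Jacobian are replaced by the exponential map and
the identity principle. We also recover their two theorems on torsion points.
\end{abstract}

\maketitle

\section{Introduction}

The uniformity problem for rational points \cite{CHM} asks for a bound on
$\#X(F)$, for $X$ a curve of genus $g\geq2$ over a number field $F$, that does
not depend on the particular curve. Stoll \cite{Stoll} found such a bound for
hyperelliptic curves of Mordell--Weil rank at most $g-3$, by extending the
method of Chabauty \cite{Chabauty} and Coleman \cite{ColEff} from discs to
annuli. Katz, Rabinoff, and Zureick-Brown \cite{KRZB} then removed the
hyperelliptic hypothesis by means of Berkovich and tropical geometry.

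We show here that their theorem has an elementary proof. Throughout, curves are
smooth, proper, and geometrically connected, and $J$ denotes the Jacobian
of~$X$. Put
\[
N(g,1)=28g^2+4g-20,\qquad
N(g,d)=12g^2+2^{d+3}g\big(1+2d\log_2(g+d)\big)\quad(d\geq2).
\]

\begin{theorem}[cf.\ {\cite[Theorem~1.1]{KRZB}}]\label{thm:main}
If $X$ is a curve of genus $g\geq3$ over a number field $F$ of degree $d$, and
$J(F)$ has rank at most $g-3$, then
\[ \#X(F)\leq N(g,d). \]
\end{theorem}

The constant given in \cite{KRZB} for $F=\Q$ is $84g^2-98g+28$, which exceeds
$N(g,1)$ for every $g\geq3$. As in that paper, the same argument bounds
rational torsion points, whatever the rank.

\begin{theorem}[cf.\ {\cite[Theorem~1.2]{KRZB}}]\label{thm:rat.tors}
If $X$ is a curve of genus $g\geq3$ over a number field $F$ of degree $d$, and
$\iota\colon X\to J$ is an Abel--Jacobi map over $F$, then
$\#\iota^{-1}(J(F)_\tors)\leq N(g,d)$.
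\end{theorem}

The third theorem of \cite{KRZB} concerns geometric torsion points. For a
component $C$ of the geometric stable reduction of $X$ at a prime
$\mathfrak p$, write $g(C)$ for its geometric genus and $n_C$ for the number of
its branches passing through nodes. Condition $(\dagger)$ at $\mathfrak p$ is
the requirement that $g>2g(C)+n_C$ for every $C$.

\begin{theorem}[cf.\ {\cite[Theorem~1.3]{KRZB}}]\label{thm:geom.tors}
Suppose that $X$ has genus $g\geq4$, is defined over a number field $F$ of
degree $d$, and satisfies $(\dagger)$ at some prime. Put
$E=4d\cdot5^{2g^2+g+1}$. Then every Abel--Jacobi map $\iota$ over $\bar F$
satisfies
\[ \#\iota^{-1}(J(\bar F)_\tors)\leq6(g^2-1)\big(4g+2E\log_2(g+E)\big). \]
\end{theorem}

Bounds in terms of the genus and the rank alone are now known for all curves,
by Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuhne}, and they have
been made explicit by Yu--Yuan--Zhou \cite{YYZ}. For rank less than $g$ the
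last paper gives $\#X(F)\leq10^{13}g^{11}$. Those proofs rest on Vojta's
inequality and a uniform Bogomolov theorem, and are much longer than the local
argument considered here.

\subsection{Overview of the proof}
We follow Stoll's plan, as does \cite{KRZB} (see also the survey
\cite{survey}). Let $K$ be a $p$-adic completion of $F$. The rank hypothesis
provides three independent differentials whose abelian integrals vanish on
$X(F)$, and there are four steps.
\begin{enumerate}
\item Cover $X(K)$ by a bounded number of discs and annuli.
\item Bound the exponent of the dominant term in the Laurent expansion of a
  regular differential on an annulus.
\item Show that, after two linear conditions on the differential, its abelian
  integral on an annulus is a Laurent series.
\item Count the zeros of that series with a Newton polygon.
\end{enumerate}
For (1) we quote the same proposition of Stoll as \cite{KRZB} does. Step (4) is
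a variant of the estimates in \cite[\S7]{Stoll} and \cite[\S4.1]{KRZB}. The
difficulty lies in (2) and (3), and our contribution is a new proof of each.

In \cite{KRZB}, step (2) requires a metric on the canonical bundle, a slope
formula for metrized line bundles, and an analysis of linear systems on metric
graphs. We observe instead that the functions with a pole of order at most
$2g+1$ at one point have too many dominant exponents for all of them to be
divisible by $p$. Some such function $h$ therefore has the same dominant
exponent as $dh$, and comparing $h\omega$ with $dh$ bounds the exponent of
$\omega$ (Proposition~\ref{prop:exponent}). No model of $X$ is involved.

The statement in step (3) is due to Stoll \cite[Proposition~7.3]{Stoll}. It is
derived in \cite[\S3]{KRZB} from Berkovich--Coleman integration, Raynaud
uniformization, and the tropical Abel--Jacobi map. We show directly that the
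logarithm of a map to $J$ is analytic as soon as all invariant forms pull back
to exact forms (Lemma~\ref{lem:continuation}). This need not apply to the
Abel--Jacobi map $\iota$ on an annulus, but it always applies to
$t\mapsto\iota(ct)-\iota(t)$, because the residues cancel. Taking such a
difference is in the spirit of Dwork's principle as used by Coleman
\cite{ColTors}, with a dilation in place of Frobenius.

\subsection{Organization of the paper}
Sections~\ref{sec:annuli}, \ref{sec:integration}, and~\ref{sec:zeros} carry out
steps (2), (3), and (4). Theorems~\ref{thm:main} and~\ref{thm:rat.tors} are
proved in Section~\ref{sec:rational}. Section~\ref{sec:geometric} is needed
only for Theorem~\ref{thm:geom.tors}. No result of \cite{KRZB} is used.

\section{Annuli in curves}\label{sec:annuli}

\subsection{General notation}
The following symbols keep their meaning from now on.

\smallskip
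\begin{tabular}{ll}
$K$ & A finite extension of $\Q_p$ inside $\C_p$.\\
$v$ & The valuation of $\C_p$, scaled so that $v(K^\times)=\Z$.\\
$e,\ q$ & The ramification index $v(p)$ and the size of the residue field of $K$.\\
$X$ & A curve over $K$ of genus $g\geq3$.\\
$\iota$ & An Abel--Jacobi map $X_{\C_p}\to J_{\C_p}$.\\
$\Omega$ & The regular $1$-forms on $X_{\C_p}$, or (via $\iota^*$) the invariant ones on $J_{\C_p}$.
\end{tabular}
\smallskip

Analytic spaces are rigid spaces over $\C_p$, points are $\C_p$-points, and
zeros are counted with multiplicity. A \emph{disc} in $X$ is an open subspace
with a coordinate $t$ identifying it with $\{v(t)>0\}$. An \emph{annulus} in
$X$ is an open subspace $A$ with a coordinate identifying it with
$\{t\neq0:v(t)\in I\}$ for an open interval $I$. Punctured discs, for which
$I=(0,\infty)$, are allowed. A form on $A$ can be written
$\sum a_mt^m\,dt/t$, and it is exact if and only if its \emph{residue} $a_0$
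vanishes. Every form on a disc is exact.

\subsection{Dominant exponents}
Let $u=\sum a_mt^m$ be a nonzero analytic function on $A$. An integer $m$ is
\emph{dominant at} $s\in I$ if it minimizes $v(a_m)+ms$. The theory of Newton
polygons gives the following.
\begin{enumerate}
\item[(NP)] For $s\leq s'$ in $I$, the number of zeros of $u$ with
$s\leq v(t)\leq s'$ is the largest exponent dominant at $s$ minus the smallest
exponent dominant at $s'$. For a power series on a disc, the number of zeros
with $v(t)\geq s$ is the largest exponent dominant at $s$.
\end{enumerate}
Since $v(\C_p^\times)=\Q$, at an irrational $s$ there is just one dominant
exponent. We call it $\eps_s(u)$. It remains the only dominant exponent at all
points near $s$, and $\eps_s(uu')=\eps_s(u)+\eps_s(u')$. For a form
$\omega=u\,dt/t$ we put $\eps_s(\omega)=\eps_s(u)$.

The next lemma is a version of the count of vanishing orders in a linear
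system. Its analogue for slopes is familiar in tropical geometry
\cite{Amini,JP}.

\begin{lemma}\label{lem:count}
Let $W$ be a vector space of analytic functions on $A$ whose nonzero members
have at most $D$ zeros, and let $s\in I$ be irrational. Then the set
$S=\eps_s(W\setminus\{0\})$ lies in a closed interval of length $D$ and has at
least $\dim W$ elements.
\end{lemma}

\begin{proof}
Let $u,u'\in W$ have exponents $m\neq m'$. Choose a rational $s'$ near $s$ at
which these are still the only dominant exponents, and scale $u'$ so that the
two dominant terms have the same valuation at $s'$. Then both $m$ and $m'$ are
dominant for $u+u'$ at $s'$, so $|m-m'|\leq D$ by (NP). For the second claim,
the linear map $W\to\C_p^S$ that records the coefficients of $t^m$ for
$m\in S$ is injective.
\end{proof}

\subsection{The exponent of a regular differential}

\begin{proposition}\label{prop:exponent}
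On any annulus $A$ in $X$, we have $|\eps_s(\omega)|\leq4g$ for all nonzero
$\omega\in\Omega$ and all irrational $s\in I$.
\end{proposition}

\begin{proof}
After shrinking $I$ around $s$, choose a point $P$ of $X$ outside $A$. By
Riemann--Roch, the space $H^0(\mathcal O((2g+1)P))$ has dimension $g+2$, and
its nonzero members have at most $2g+1$ zeros. By Lemma~\ref{lem:count} they
have at least $g+2$ different exponents, all in an interval of length $2g+1$.
Such an interval contains at most $g+1$ multiples of $p$. Hence some member
$h=\sum h_mt^m$ has exponent $j=\eps_s(h)$ prime to $p$.

Now $dh=\sum mh_mt^m\,dt/t$ also has exponent $j$, because $v(m)\geq0=v(j)$ for
all $m$. The form $h\omega$ has exponent $j+\eps_s(\omega)$. Both are sections
of $\Omega^1_X((2g+2)P)$, a line bundle of degree $4g$. By
Lemma~\ref{lem:count} their exponents differ by at most $4g$.
\end{proof}

\section{Integration}\label{sec:integration}

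\subsection{The abelian integral}
We recall the construction of the logarithm of $J$; see
\cite[III, \S7]{Bourbaki} and \cite{Zarhin}. On a small closed polydisc
$\Lambda\subset\Lie J$ about the origin, the exponential series converges and
defines an analytic isomorphism from $\Lambda$ onto an open subgroup of $J$.
The quotient of $J(\C_p)$ by this subgroup is torsion, because the compact
groups $J(L)$, for $L/K$ finite, have dense union. So $\exp^{-1}$ extends
uniquely to a homomorphism $\log\colon J(\C_p)\to\Lie J$. It is locally
analytic, and $d\langle\log,\omega\rangle=\omega$ for $\omega\in\Omega$. The
\emph{abelian integral} of $\omega$ is the locally analytic primitive
\[ \lambda_\omega(P)=\langle\log\iota(P),\,\omega\rangle,\qquad P\in X(\C_p). \]

\begin{lemma}\label{lem:continuation}
Let $Y$ be a smooth connected affinoid curve, a disc, or an annulus, and let
$\phi\colon Y\to J$ be an analytic map. If $\phi^*\omega$ is exact on $Y$ for
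every $\omega\in\Omega$, then $\log\circ\,\phi$ is analytic on $Y$.
\end{lemma}

\begin{proof}
After a translation we may assume that $\phi(y_0)=0$ for some $y_0\in Y$. By
hypothesis there is an analytic map $H\colon Y\to\Lie J$ with $H(y_0)=0$ and
$d\langle H,\omega\rangle=\phi^*\omega$ for all $\omega$. Then
$H=\log\circ\,\phi$ near $y_0$, and we claim that this holds everywhere. Discs
and annuli are increasing unions of closed ones, so we may assume that $Y$ is
affinoid.

Then $H$ is bounded, so $p^kH(Y)\subset\Lambda$ for some $k$. The analytic maps
$\exp(p^kH)$ and $[p^k]\circ\phi$ from $Y$ to $J$ agree near $y_0$. The locus
where they agree is a closed analytic subset of the irreducible curve $Y$, so
it is all of $Y$. Now apply $\log$ and divide by $p^k$.
\end{proof}

\subsection{Integrals on discs and annuli}
Taking $\phi=\iota$ gives the familiar case of a disc.

\begin{corollary}\label{cor:disc}
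Every $\lambda_\omega$ is analytic on every disc in $X$.\qed
\end{corollary}

\begin{proposition}\label{prop:annulus}
Let $A$ be an annulus in $X$, and suppose that $\omega\in\Omega$ equals $df$
for an analytic function $f$ on $A$. Then
\[ \lambda_\omega=f+\alpha+\beta(\omega)\,v(t)\quad\text{on }A \]
for constants $\alpha,\beta(\omega)\in\C_p$, and $\beta(\omega)$ depends
linearly on $\omega$.
\end{proposition}

\begin{proof}
The function $\Delta=\lambda_\omega-f$ is locally constant. Let
$c\in\C_p^\times$ be such that the annulus $A_c=\{t:t\in A,\ ct\in A\}$ is
nonempty, and define $\phi\colon A_c\to J$ by $\phi(t)=\iota(ct)-\iota(t)$. If
$\eta=\sum a_mt^m\,dt/t$ is any element of $\Omega$, then
\[ \phi^*\eta=\sum(c^m-1)a_mt^m\,\frac{dt}t \]
has residue zero. By Lemma~\ref{lem:continuation}, the function
$\Delta(ct)-\Delta(t)$ is analytic on $A_c$. As it is also locally constant, it
is a constant $\chi(c)$.

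Suppose that $v(c)=0$, and fix $t\in A$. Then
$\Delta(c^kt)-\Delta(t)=k\chi(c)$ for all $k\geq1$. The left side vanishes for
some $k$, since a unit of $\C_p$ has powers arbitrarily close to $1$. Hence
$\chi(c)=0$, and so $\Delta(t)=\psi(v(t))$ for a function $\psi$ on
$I\cap\Q$. Since $\psi(s+v(c))-\psi(s)=\chi(c)$ does not depend on $s$, the
function $\psi$ is affine on $I\cap\frac1k\Z$ for every $k$, and hence on
$I\cap\Q$. Its slope $\beta(\omega)$ is independent of the choice of $f$, and
is linear in $\omega$ because $\lambda_\omega$ is.
\end{proof}

\section{Bounding zeros of integrals}\label{sec:zeros}

\subsection{The effect of denominators}
Integration divides the coefficient of $t^j$ by $j$. The resulting loss is
measured by
\[ \delta=\max\{v(j):j\in\Z,\ 1\leq j\leq4g+v(j)\}. \]
If $j$ satisfies this inequality and $v(j)=ek$, then $2^k\leq4g+ek$. For
$k\geq4$ the right side is at most $(g+e)2^{k/2}$, so $k\leq2\log_2(g+e)$. This
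also holds for $k<4$, as $g+e\geq4$. When $e=1$, the inequality $2^k\leq4g+k$
forces $k\leq g+1$. Thus
\begin{equation}\label{eq:delta}
\delta\leq2e\log_2(g+e),\qquad\text{and}\qquad\delta\leq g+1\ \text{ if }e=1.
\end{equation}

\begin{lemma}\label{lem:rolle}
Let $\omega\in\Omega$ be nonzero and equal to $df$ on an annulus $A$. Let $m_-$
and $m_+$ be the least and greatest values of $\eps_\sigma(\omega)$ for
irrational $\sigma\in I$. If $(s-1,s+1)\subset I$, and $j\neq0$ is dominant for
$f$ at $s$, then
\[ m_--\delta\leq j\leq m_++\delta. \]
In particular, $|j|\leq4g+\delta$.
\end{lemma}

\begin{proof}
Write $f=\sum b_it^i$, so that $\omega=\sum ib_it^i\,dt/t$. Take $r\in(-1,1)$
with $s+r$ irrational, and put $m=\eps_{s+r}(\omega)$. Then
\[ v(b_j)+js\leq v(b_m)+ms,\qquad v(mb_m)+m(s+r)\leq v(jb_j)+j(s+r). \]
Adding these gives $(m-j)r\leq v(j)-v(m)\leq v(j)$. Letting $r\to1$ and
$r\to-1$, we obtain $m_--v(j)\leq j\leq m_++v(j)$. By
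Proposition~\ref{prop:exponent} we have $|m_\pm|\leq4g$. Hence
$|j|\leq4g+v(j)$, and so $v(j)\leq\delta$.
\end{proof}

\subsection{Zeros on discs and annuli}

\begin{proposition}\label{prop:zeros}\leavevmode
\begin{enumerate}
\item If a nonzero $\omega\in\Omega$ has $z$ zeros on a disc in $X$, then
  $\lambda_\omega$ has at most $z+1+\delta$ zeros there with $v(t)\geq1$.
\item Let $V\subset\Omega$ be a subspace of dimension at least $3$. On an
  annulus $\{0<v(t)<n\}$ in $X$, the functions $\lambda_\omega$ with
  $\omega\in V$ have at most $4g+2\delta$ common zeros with
  $1\leq v(t)\leq n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Corollary~\ref{cor:disc}, $\lambda_\omega$ is a power series. Write
$\omega=u\,dt/t$. The power series $u$ has $z+1$ zeros, so $m_+\leq z+1$ on the
punctured disc, by (NP). Now apply Lemma~\ref{lem:rolle} at $s=1$, and then
(NP).

(2) We may assume that $n\geq2$. Choose a nonzero $\omega\in V$ with residue
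zero and $\beta(\omega)=0$; these are two linear conditions. By
Proposition~\ref{prop:annulus}, $\lambda_\omega$ is analytic on the annulus. By
Lemma~\ref{lem:rolle}, its dominant exponents at $1$ and at $n-1$ lie in
$\{0\}\cup[m_--\delta,\,m_++\delta]$. We have $|m_\pm|\leq4g$, and
$m_+-m_-\leq2g-2$ by (NP) applied to $\omega$. So any two of these exponents
differ by at most $4g+2\delta$, and (NP) finishes the proof.
\end{proof}

\section{Uniform bounds}

\subsection{Rational points}\label{sec:rational}
We use the following covering of $X(K)$. Its members are fibers of the
reduction map of the minimal regular model, after chains of $(-2)$-curves have
been contracted.

\begin{proposition}[Stoll {\cite[Proposition~5.3]{Stoll}}]\label{prop:cover}
For some integer $\tau$ with $0\leq\tau\leq g$, the set $X(K)$ is contained in
a disjoint union of at most $(5q+2)(g-1)-3q(\tau-1)$ discs and at most
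$2g-3+\tau$ annuli $\{0<v(t)<n\}$ with $n\in\Z$, all with coordinates defined
over $K$.
\end{proposition}

\begin{theorem}\label{thm:local}
If $G\subset J(\C_p)$ is a subgroup of rank at most $g-3$, then
\[ \#\{P\in X(K):\iota(P)\in G\}\leq4(g-1)(3g-1)+(5qg+6g-2q-8)(1+\delta). \]
\end{theorem}

\begin{proof}
The annihilator $V\subset\Omega$ of $\log G$ has dimension at least $3$, and
for $\omega\in V$ the function $\lambda_\omega$ vanishes at the points to be
counted. Suppose that the covering in Proposition~\ref{prop:cover} has $a$
annuli and $b$ discs. A $K$-point satisfies $v(t)\geq1$ in a disc and
$1\leq v(t)\leq n-1$ in an annulus, so Proposition~\ref{prop:zeros} applies. As
in \cite{ColEff}, we use a single nonzero $\omega\in V$ on all the discs; it
has at most $2g-2$ zeros on their union. The number of points is therefore at
most
\[ 2g-2+b(1+\delta)+a(4g+2\delta)=2g-2+a(4g-2)+(b+2a)(1+\delta). \]
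Finally, $a\leq3g-3$ and $b+2a\leq5qg+6g-2q-8-(3q-2)\tau$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rat.tors}]
Let $K$ be the completion of $F$ at a prime above $2$, so that $e\leq d$ and
$q\leq2^d$. For Theorem~\ref{thm:main}, we may assume that $X(F)$ is nonempty;
define $\iota$ by a rational base point and take $G=J(F)$. For
Theorem~\ref{thm:rat.tors}, take $G=J(F)_\tors$, whose preimage lies in $X(F)$
because $\iota$ is an embedding over $F$. Since $5qg+6g\leq8qg$, the first
inequality in \eqref{eq:delta} shows that the bound of Theorem~\ref{thm:local}
is at most $N(g,d)$ for $d\geq2$. For $d=1$, the second shows that it is at
most
\[ 4(g-1)(3g-1)+(16g-12)(g+2)=28g^2+4g-20.\qedhere \]
\end{proof}

\begin{remark}
Proposition~\ref{prop:cover} serves only to keep the constant small. Over an
extension of degree bounded in terms of $g$, the curve has a split stable
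model, whose special fiber has at most $2g-2$ components and $3g-3$ nodes. The
fibers of the reduction map over its rational points are then a bounded number
of discs and annuli, and they can be used instead.
\end{remark}

\begin{remark}
For fixed $K$, the bound of Theorem~\ref{thm:local} is $12g^2+O(g\log g)$,
while that of \cite[Theorem~5.1]{KRZB} is asymptotic to $(10q+12)g^2$. On the
other hand, \cite{KRZB} obtains $2g-1$ in place of our $4g$ in
Proposition~\ref{prop:exponent}, and its local constant can be the smaller one
when $e$ is large compared with $g$.
\end{remark}

\subsection{Geometric torsion points}\label{sec:geometric}
Let $X/F$ satisfy $(\dagger)$ at a prime $\mathfrak p$ above $p$. Choose
$\ell\in\{3,5\}$ different from $p$. Then $X$ has stable reduction over
$F_{\mathfrak p}(J[\ell])$, by \cite[IX, 4.7]{SGA7} and
\cite[Theorem~2.4]{DM}, and this extension has degree at most
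$\#\GSp_{2g}(\F_\ell)<5^{2g^2+g+1}$. Make an unramified extension so that all
components, nodes, and branches of the special fiber are rational, and then
adjoin a fourth root of a uniformizer. We obtain a field $K$ with $e\leq E$
over which the preimage of each node is an annulus $\{0<v(t)<n\}$ with
$n\geq4$.

Fix a component $C$. Condition $(\dagger)$ excludes good reduction and gives
$1\leq n_C\leq g-1$. Let $C^\circ$ be the complement of the nodes in $C$, and
let $Y$ be the affinoid of points reducing to $C^\circ$. For each of the $n_C$
branches of $C$ at nodes, choose the coordinate on the corresponding annulus so
that $v(t)\to0$ towards that branch. Let $U$ be the union of $Y$ and the $n_C$
disjoint annuli $\{0<v(t)<2\}$, and call their subsets $\{0<v(t)\leq1\}$ the
\emph{collars} of $C$. We need three classical facts.
\begin{enumerate}
\item[(a)] The analytic $1$-forms on $U$ modulo exact forms make up a space of
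  dimension $2g(C)+n_C-1$ \cite[Theorem~4.2]{ColRec}.
\item[(b)] Let $f\neq0$ be analytic on $U$, and let $j_i$ be its smallest
  dominant exponent at $s=1$ on the $i$th annulus. Then $f$ has $-\sum j_i$
  zeros on the union of $Y$ and the collars. This is (NP) together with the
  fact that the divisor of the reduction of $f$ on the normalization of $C$
  has degree zero \cite[\S3]{BL}.
\item[(c)] There are an endomorphism $\Phi$ of $Y$ lifting the $q$-power
  Frobenius of $C^\circ$ and a polynomial $R(T)=\sum c_iT^i\in\Z[T]$, vanishing
  at no root of unity, such that $R(\Phi^*)\omega$ is exact on $Y$ for all
  $\omega\in\Omega$. One takes for $R$ the characteristic polynomial of
  Frobenius on the first Monsky--Washnitzer cohomology of $C^\circ$, whose
  roots have absolute value $\sqrt q$ or $q$ \cite{ColTors,vdP}.
\end{enumerate}
The next proof is Coleman's Frobenius argument \cite{ColTors}, combined with
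Lemma~\ref{lem:continuation}.

\begin{lemma}\label{lem:affinoid}
If $\omega\in\Omega$ equals $df$ on $U$, then $\lambda_\omega-f$ is constant on
$Y$.
\end{lemma}

\begin{proof}
Put $\Delta=\lambda_\omega-f$. By (c), Lemma~\ref{lem:continuation} applies to
$\phi=\sum c_i\,(\iota\circ\Phi^i)$. So the locally constant function
$R(\Phi^*)\Delta$ is analytic on $Y$, and hence constant. As $R(1)\neq0$, we
can add a constant to $f$ to arrange that $R(\Phi^*)\Delta=0$. By
Corollary~\ref{cor:disc}, $\Delta$ is constant on each residue disc, so it is a
function on $C^\circ(\bar\F_p)$. Each Frobenius orbit in this set is finite. On
the functions on one orbit, $\Phi^*$ has finite order, so $R(\Phi^*)$ is
invertible. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom.tors}]
Every $\lambda_\omega$ vanishes on $S=\iota^{-1}(J(\C_p)_\tors)$. Fix $C$, and
let $Z$ be either $Y$ or one of the collars of $C$. By (a) and $(\dagger)$, the
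forms in $\Omega$ that are exact on $U$ make up a space of dimension at
least~$2$. Choose a nonzero $\omega=df$ in this space, requiring
$\beta(\omega)=0$ on the corresponding annulus if $Z$ is a collar. By
Lemma~\ref{lem:affinoid} or Proposition~\ref{prop:annulus}, we can normalize
$f$ so that $f=\lambda_\omega$ on $Z$. Then (b) and Lemma~\ref{lem:rolle} give
$\#(S\cap Z)\leq n_C(4g+\delta)$.

For each $C$ there are $1+n_C\leq g$ sets $Z$. A stable curve has at most
$3g-3$ nodes, so $\sum_Cn_C\leq6g-6$. A point lying in none of the sets $Z$
belongs to the annulus of a node and satisfies $1\leq v(t)\leq n-1$ there, so
Proposition~\ref{prop:zeros}(2) applies to it with $V=\Omega$. Altogether,
\[ \#S\leq g(6g-6)(4g+\delta)+(3g-3)(4g+2\delta)\leq6(g^2-1)(4g+\delta), \]
and the theorem follows from \eqref{eq:delta}.
\end{proof}

\end{document}
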